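# Maximal totally geodesic submanifolds of $F_{1,2}(\mathbb C^{n+2})$: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary classification of the maximal totally geodesic submanifolds of the normal homogeneous space $SU(n+2)/S(U(1)\times U(1)\times U(n))$, $n\ge2$. The list stated in arXiv:2608.17640 is incomplete for every $n\geq 2$. One must add the complex quadric, a family of circle bundles over $\mathbb CP^p\times\mathbb CP^q$ and, for $n=2$, one non-reflective $2$-sphere. The proof reduces the problem to $2\times2$ matrices and uses no earlier classification of totally geodesic submanifolds.

## 1. Introduction

Let $n\ge2$. View $M=F_{1,2}(\mathbb C^{n+2})$ as the space of ordered pairs $(L_1,L_2)$ of orthogonal lines in $\mathbb C^{n+2}$, with its normal homogeneous metric. Unitary and antiunitary maps of $\mathbb C^{n+2}$ act isometrically on $M$. So does the swap $\sigma(L_1,L_2)=(L_2,L_1)$, which commutes with them. The words *vertical* and *horizontal* refer to the fibration $(L_1,L_2)\mapsto L_1\oplus L_2$ over the Grassmannian.

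Totally geodesic submanifolds are connected, complete, possibly immersed, and of dimension at least two. (For geodesics, see the final remark.) Such a submanifold is *well-positioned* if each tangent space is the sum of a vertical and a horizontal subspace. It is *reflective* if it is a component of the fixed set of an involutive isometry.

### Previous results

Gorodski, Kollross and Rodríguez-Vázquez [GKR] classified the maximal totally geodesic submanifolds of the real Stiefel manifolds $V_2(\mathbb R^{n+2})$. Lorenzo-Naveiro and Rodríguez-Vázquez [LR] classified the totally geodesic submanifolds of $F_{1,2}(\mathbb C^3)$.

For $n\ge2$, the only classification we know of is Ferreira's [F, Theorem 1.1]. It states that every maximal totally geodesic submanifold of $M$ is congruent to one of
$$F_{1,2}(\mathbb C^{n+1}),\qquad F_{1,2}(\mathbb R^{n+2}),\qquad \mathbb CP^p\times\mathbb CP^q\ \ (p+q=n),\qquad \mathbb CP^{2\lfloor n/2\rfloor+1},$$
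and that these are reflective and well-positioned.

**That statement is false as printed.** We prove the corrected statement under the same hypotheses, together with its converse.

### The result

A *real structure* is an antiunitary map $\theta$ with $\theta^2=1$. A *quaternionic structure* is an antiunitary map with $\theta^2=-1$. Below, $\mathbb C^{n+2}=V_+\oplus V_-$ is any orthogonal splitting with dimensions $p+1$ and $q+1$, where $p,q\ge0$.

**Theorem.** *The maximal totally geodesic submanifolds of $M$ are exactly the following.*

- **I.** *$F_{1,2}(\mathbb C^{n+1})$: the pairs contained in a fixed hyperplane.*
- **II.** *$F_{1,2}(\mathbb R^{n+2})$: the pairs of $\theta$-invariant lines, for a real structure $\theta$.*
- **III.** *$\mathbb CP^p\times\mathbb CP^q$: the pairs with $L_1\subset V_+$ and $L_2\subset V_-$.*
- **IV.** *For even $n$, $\mathbb CP^{n+1}$: the pairs $(L,\theta L)$, for a quaternionic structure $\theta$.*
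- **V.** *The complex quadric $Q_n$: the orthogonal pairs $(L,\theta L)$, for a real structure $\theta$.*
- **VI.** *$(S^{2p+1}\times S^{2q+1})/U(1)$: the pairs $(\mathbb C(u+v),\mathbb C(u-v))$ with unit vectors $u\in V_+$, $v\in V_-$.*
- **VII.** *For $n=2$, a $2$-sphere: the orbit of the pair of weight lines of weights $3$ and $-1$, in either order, under an irreducible unitary representation of $SU(2)$ on $\mathbb C^4$.*

*All are well-positioned. Types I–VI are reflective and type VII is not.*

Type VI with $q=0$ is diffeomorphic to $S^{2n+1}$. The only odd-dimensional manifold in the list of [F] is the real flag manifold, which is not simply connected. So that list is incomplete for every $n\ge2$. Also, for odd $n$ its last entry lies in type I and is not maximal.

The omission arises because [F, §§3.2, 4] normalizes horizontal vectors by the group $S(U(2)\times U(n))$. This group fixes the base point of the Grassmannian, but not that of $M$.

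### What is new

The corrected classification and its proof are new. The argument in [F] uses restricted roots, tables of Jacobi eigenspaces, many evaluations of $R$ and $\nabla R$, a polynomial system for surfaces, and the classification in [LR]. We replace these by three steps.

1. The tangent space is closed under the torsion, unless the submanifold lies in type I (§§4–5). For surfaces with no horizontal vector, this comes from the fact that geodesics of a round sphere meet again at the antipode.
2. The Gram matrices $Z^*W$ of horizontal tangent vectors are $2\times2$ matrices. Outside types I and VII, they commute with one unitary or antiunitary map of $\mathbb C^2$ (§§5–7).
3. That map extends to $\mathbb C^{n+2}$ and gives an involution fixing the submanifold (Lemma 1).

The idea of transporting the Jacobi operator of a horizontal vector comes from [T] and [GKR]. Closure under the torsion is the "$D$-invariance" of [LR]. The constructions behind the added examples are known. Types V and VI are horizontal and circle-bundle lifts of totally complex submanifolds, as in [AKM, §5.2], and their analogues for $n=1$ appear in [LR]. Type VII lifts a totally geodesic sphere of the Grassmannian; compare [K]. Our proof needs only the standard facts recalled next.

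## 2. Preliminaries

Write $\mathbb C^{n+2}=\mathbb C^2\oplus\mathbb C^n$ and $o=(\mathbb Ce_1,\mathbb Ce_2)$. Then $M=U(n+2)/H$ with $H=U(1)\times U(1)\times U(n)$. Use the inner product $\langle X,Y\rangle=\frac12\operatorname{Re}\operatorname{tr}X^*Y$ on $\mathfrak u(n+2)$. Put
$$k=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathfrak z=\operatorname{span}_{\mathbb R}(\varepsilon,k\varepsilon),\qquad \mathbb H=\operatorname{span}_{\mathbb R}(1,k,\varepsilon,k\varepsilon).$$
The tangent space $T_oM=\mathfrak m=\mathfrak h^\perp$ consists of the matrices
$$(\alpha,Z):=\begin{pmatrix}\alpha&-Z^*\\ Z&0\end{pmatrix},\qquad \alpha\in\mathfrak z,\quad Z\in\mathfrak p:=\operatorname{Hom}(\mathbb C^2,\mathbb C^n).$$
Here $\mathfrak z$ is vertical, $\mathfrak p$ is horizontal, $\alpha^2=-|\alpha|^2$, and $|Z|^2=\operatorname{tr}Z^*Z$. Subspaces of $\mathfrak m$ are real subspaces. Throughout, we write
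$$S=Z^*Z,\qquad \Omega(Z,W)=W^*Z-Z^*W.$$
Matrix multiplication gives
$$[(\alpha,Z),(\beta,W)]=\begin{pmatrix}[\alpha,\beta]+\Omega(Z,W)&*\\ Z\beta-W\alpha&WZ^*-ZW^*\end{pmatrix},\tag{1}$$
where $[\alpha,\beta]\in\mathbb Rk$. Hence, for horizontal vectors and a skew-Hermitian $2\times2$ matrix $\eta$,
$$[[Z,W],Z']=(WZ^*-ZW^*)Z'-Z'\,\Omega(Z,W),\tag{2}$$
$$[[Z,Z\eta],Z]=Z(3\eta S+S\eta).\tag{3}$$

Let $D_XY=\frac12[X,Y]_{\mathfrak m}$. Each $D_X$ is skew-symmetric. We use the standard formulas for normal homogeneous spaces ([KN, Ch. X], [T, Lemma 3.1]). The geodesics through $o$ are $e^{tX}o$ with $X\in\mathfrak m$. Parallel transport along them is $d(e^{tX})\circ e^{-tD_X}$. The curvature is
$$R(X,Y)=[D_X,D_Y]-D_{[X,Y]_{\mathfrak m}}-\operatorname{ad}[X,Y]_{\mathfrak h}.\tag{4}$$
Thus the Jacobi operator $R_X=R(\cdot,X)X$ is
$$R_X=C_X-D_X^2,\qquad\text{where}\quad C_XY=[[X,Y]_{\mathfrak h},X],\quad \langle C_XY,Y\rangle=|[X,Y]_{\mathfrak h}|^2.\tag{5}$$

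Let $\Sigma$ be totally geodesic through $o$, with tangent space $\mathfrak s$. Then $\Sigma=\exp_o\mathfrak s$ and $R(\mathfrak s,\mathfrak s)\mathfrak s\subset\mathfrak s$. For $X\in\mathfrak s$, the translate $e^{-tX}\Sigma$ passes through $o$ with tangent space
$$\mathfrak s_t=e^{-tD_X}\mathfrak s\ni X.\tag{6}$$
The tangential part of a Killing field of $M$ is a Killing field of $\Sigma$ [KN, Ch. VII, §8]. In particular, a totally geodesic surface in $M$ has constant curvature.

Call $\Sigma$ *full* if it lies in no submanifold of type I. Equivalently, the images of the matrices $Z$, for $(\alpha,Z)\in\mathfrak s$, span $\mathbb C^n$.

## 3. The examples

**Types I–VI.** Type I is a component of the fixed set of the reflection in a hyperplane. In types III and VI, let $\theta=\pm1$ on $V_\pm$. Then types II and III are components of the fixed set of $\theta$, and types IV–VI are the fixed sets of $\sigma\theta$. So all six are reflective, hence totally geodesic.

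Translate any point of such a submanifold to $o$. The defining map then has block form $\theta=\theta_0\oplus\theta_1$. The involution acts on $\mathfrak m$ by $X\mapsto\theta X\theta^{-1}$, so the tangent space is
$$\{(\alpha,Z):\ \theta_0\alpha=\alpha\theta_0,\ \ \theta_1Z=Z\theta_0\}.\tag{7}$$
Thus these submanifolds are well-positioned.

The table gives a standard $\theta_0$ for each type, and the real algebra $\mathcal A$ of complex $2\times 2$ matrices commuting with it. Here $c$ is complex conjugation.

| Type | $\theta_0$ | $\mathcal A$ |
|---|---|---|
| II | $c$ | real matrices |
| III | $\operatorname{diag}(1,-1)$ | diagonal matrices |
| IV | $\varepsilon c$ | $\mathbb H$ |
| V | $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)c$ | matrices $\left(\begin{smallmatrix}x&y\\ \bar y&\bar x\end{smallmatrix}\right)$ |
| VI | $i\varepsilon$ | $\mathbb C+\mathbb C\varepsilon$ |

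**Lemma 1.** *Let $\Sigma$ be full. Suppose one algebra $\mathcal A$ in the table contains $\alpha$ and $Z^*W$ for all $(\alpha,Z),(\beta,W)\in\mathfrak s$. Then $\Sigma$ lies in a submanifold of the corresponding type.*

*Proof.* For horizontal parts $Z_j$ of vectors of $\mathfrak s$ and for $u_j\in\mathbb C^2$, set
$$\theta_1\Big(\sum Z_ju_j\Big)=\sum Z_j\theta_0u_j.$$
The two sums have the same norm, because $\theta_0$ commutes with every $Z_j^*Z_l$. So $\theta_1$ is well defined, and by fullness it is defined on all of $\mathbb C^n$. The map $\theta=\theta_0\oplus\theta_1$ is unitary or antiunitary according as $\theta_0$ is, and has the same square $\pm1$. It defines a submanifold of the required type through $o$, whose tangent space (7) contains $\mathfrak s$. ∎

**Type VII.** Take a standard orthonormal weight basis $e_1,\dots,e_4$ with weights $3,-1,1,-3$. The Cartan subalgebra of $\mathfrak{su}(2)$ lies in $\mathfrak h$. Its orthogonal complement in $\mathfrak{su}(2)$ consists of the horizontal vectors
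$$Z(z)=\begin{pmatrix}\sqrt3\,z&-2\bar z\\0&\sqrt3\,z\end{pmatrix},\qquad z\in\mathbb C.\tag{8}$$
Every geodesic tangent to the orbit at $o$ therefore stays in the orbit. By homogeneity the orbit is totally geodesic and horizontal.

Suppose it were reflective. The differential of the involution would be $-1$ on $\mathfrak z$, so it would commute with $R(\varepsilon,k\varepsilon)$. By (4), this operator acts on $\mathfrak p$ as $Z\mapsto\frac32Zk$. It would have to preserve the fixed space (8), but $Z(1)k$ is not of that form.

**No example is strictly contained in another.** We compare examples through $o$ by their Gram matrices $Z^*W$.

In types II–VI, let $\mathcal A$ be the commutant of $\theta_0$. It has real dimension four and contains the Gram matrices. By (7), the submanifold is full and has dimension $2n+\dim(\mathcal A\cap\mathfrak z)$.

- If $\theta$ is antiunitary, all elements of $\mathcal A$ have real trace. Since $n\ge2$, (7) contains an isometric embedding $Z$. So every $A\in\mathcal A$ is a Gram matrix, namely $Z^*(ZA)$.
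- If $\theta$ is unitary, the Gram matrices include $\mathbb C\Pi$ for some eigenprojection $\Pi$ of $\theta_0$, and $\mathcal A=\mathbb C+\mathbb C\Pi$ is commutative.

An inclusion between two examples of types II–VI therefore forces equal algebras, hence equal dimensions, hence equality.

The Gram matrices of types I and VII do not all commute, and do not all have real trace. For VII, $Z(1)^*Z(1)$ and $Z(i)^*Z(i)$ do not commute, and $\operatorname{tr}Z(1)^*Z(i)=2i$. So neither type lies in one of types II–VI. Finally, types II–VII are full, and type VII has smaller dimension than all the others.

It remains to prove that **every full, proper, totally geodesic $\Sigma$ lies in one of types II–VII.**

## 4. Submanifolds with a horizontal vector

**Lemma 2.** *If $\Sigma$ is full and $\mathfrak s\cap\mathfrak p\ne0$, then*
$$\mathfrak s=(\mathfrak s\cap\mathfrak z)\oplus(\mathfrak s\cap\mathfrak p)\qquad\text{and}\qquad[\mathfrak s,\mathfrak s]_{\mathfrak m}\subset\mathfrak s.$$

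*Proof.* Let $Z\in\mathfrak s\cap\mathfrak p$ be a unit vector and put $D=D_Z$. By (1), $D\mathfrak p\subset\mathfrak z$, and $2D$ maps $\mathfrak z$ isometrically onto $Z\mathfrak z$ by $\beta\mapsto Z\beta$. Since $D$ is skew, $I=2D$ is a complex structure on $\mathfrak e=\mathfrak z\oplus Z\mathfrak z$ exchanging the two summands, and $D=0$ on $\mathfrak e^\perp$. Also $C_Z=0$ on $\mathfrak z$, so $R_Z=\frac14$ there. We first prove the splitting.

*Case 1: $Z$ can be chosen of rank two.* By (6), the symmetric operators $J_t=e^{tD}R_Ze^{-tD}$ preserve $\mathfrak s$. Hence so does
$$B=J_0-J_\pi+J_{2\pi}-J_{3\pi}.$$
The map $e^{\pi D}$ equals $I$ on $\mathfrak e$ and the identity on $\mathfrak e^\perp$. Therefore $B=0$ on $\mathfrak e^\perp$, and $B=2(C-ICI^{-1})$ on $\mathfrak e$, where $C$ is the compression of $C_Z$ to $\mathfrak e$.

The operator $C$ vanishes on $\mathfrak z$. It is positive definite on $Z\mathfrak z$ by (5), because the lower right block of $[Z,Z\beta]$ is $2Z\beta Z^*\neq0$ for $\beta\ne0$. So $\mathfrak z$ is the sum of the negative eigenspaces of $B$, and $\mathfrak s$ splits.

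*Case 2: every nonzero element of $\mathfrak s\cap\mathfrak p$ has rank one.* Now $S$ is a projection. On the subspace $\{W:Z^*W=0\}$, formulas (2) and (5) give $R_ZW=WS$, with eigenvalues $0$ and $1$. So every $\frac14$-eigenvector $(\beta,W)$ of $R_Z$ has $\operatorname{im}W\subset\operatorname{im}Z$. All other eigenspaces are horizontal. As $R_Z$ preserves $\mathfrak s$,
$$\mathfrak s\subset(\mathfrak s\cap\mathfrak p)+\{(\beta,W):\operatorname{im}W\subset\operatorname{im}Z\}.\tag{9}$$
By fullness, some unit $Z'\in\mathfrak s\cap\mathfrak p$ has $\operatorname{im}Z'\ne\operatorname{im}Z$. Two rank-one matrices whose sum has rank at most one share their image or their kernel. Comparing with $Z$ and $Z'$, we see that every element of $\mathfrak s\cap\mathfrak p$ vanishes on $\ker Z=\ker Z'$. Applying (9) to both $Z$ and $Z'$ gives
$$W(\ker Z)\subset\operatorname{im}Z\cap\operatorname{im}Z'=0\qquad\text{for all }(\beta,W)\in\mathfrak s.$$

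If $(\beta,W)\in\mathfrak s$ is a $\frac14$-eigenvector, it follows that $W\in\mathbb CZ$. Moreover $R_ZW=\frac14W$ and $W\perp Z$, so $W\in\mathbb R\,iZ$. But $[Z,iZ]$ has lower right block $2iZZ^*$, so $\langle R_Z(iZ),iZ\rangle\ge2$. Hence $W=0$, and $\mathfrak s$ splits.

*Closure under the bracket.* The splitting applies also to each $\mathfrak s_t=e^{-tD}\mathfrak s$. So if $P$ is the vertical projection, $e^{tD}Pe^{-tD}$ preserves $\mathfrak s$. Its derivative $[D,P]$ equals $D$ on $\mathfrak z$ and $-D$ on $\mathfrak p$. Thus $D_Z\mathfrak s\subset\mathfrak s$ for every horizontal $Z\in\mathfrak s$. Since $[\mathfrak z,\mathfrak z]_{\mathfrak m}=0$, the lemma follows. ∎

## 5. Submanifolds with no horizontal vector

**Lemma 3.** *If $\Sigma$ is full and has no nonzero horizontal tangent vector at any point, then it lies in a submanifold of type IV.*

*Proof.* The vertical projection is injective on each tangent space, so $\Sigma$ is a surface. We claim that $[\mathfrak s,\mathfrak s]_{\mathfrak m}=0$. If $\Sigma$ is flat, this follows from (5). Otherwise its universal cover is a totally geodesic immersion $f:S^2(r)\to M$ of a round sphere.

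*Step 1: the spectrum is constant.* Translate a tangent vector of length $r$ to a vector $X=(\alpha,Z)$ at $o$. It is determined up to conjugation by $H$, and $\alpha\ne0$. Its geodesic closes at time $2\pi$, so $e^{2\pi X}\in H$.

An element $\operatorname{diag}(\zeta,\zeta',Q)$ of $H$ commuting with $X$ satisfies $\zeta=\zeta'$ and $QZ=\zeta Z$. Hence $e^{2\pi X}$ is a scalar $\zeta$ on $U=\mathbb C^2\oplus\operatorname{im}Z$. Now $X$ is traceless and vanishes on $U^\perp$, so $\zeta^{\dim U}=1$. As $\dim U\le4$, the eigenvalues of $X$ lie in $\frac{i}{12}\mathbb Z$.

By continuity, the spectrum is the same for all tangent vectors of length $r$. In particular it is the same for $X$ and $-X$. So it has the form
$$\pm i\lambda,\ \pm i\mu,\ 0,\dots,0,\qquad\lambda\ge\mu\ge0,\quad\lambda^2+\mu^2=r^2.$$
The eigenvalues on $U$ are among $\pm i\lambda,\pm i\mu$, and $\zeta=e^{2\pi i\lambda}=e^{-2\pi i\lambda}=\pm1$.

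The lower left block of $X^2$ is $Z\alpha$. The upper left block of $X^3$ is $\alpha^3-\alpha S-S\alpha$. Since $0=\operatorname{tr}X^3=-3\operatorname{tr}(\alpha S)$, the polarized Cayley–Hamilton identity gives $\alpha S+S\alpha=(\operatorname{tr}S)\alpha$. So the upper left block of $X^3+r^2X$ is zero.

*Step 2: $|\alpha|$ is constant on the circle $|X|=r$ in each tangent plane.* As $X$ runs over this circle, $e^{\pi X}o$ is always the image of the antipode. So the moduli of the entries in the first two columns of $e^{\pi X}$ are constant. We express $e^{\pi X}|_U$ by polynomial interpolation, with coefficients $a_j$ depending only on $\lambda$ and $\mu$.

Suppose $\zeta=1$. Then $e^{\pi x}$ is even on the spectrum, so $e^{\pi X}=a_0+a_2X^2$ on $U$. If $a_2=0$, then $f$ identifies all antipodal pairs and descends to $\mathbb RP^2$. The vertical projection then identifies $T\mathbb RP^2$ with a pullback of the complex line bundle $\operatorname{Hom}(L_1,L_2)$. This is impossible, since $\mathbb RP^2$ is not orientable. So $a_2\ne0$, and the lower left block shows that $|Z|\,|\alpha|$ is constant. As $|Z|^2+|\alpha|^2=r^2$, continuity makes $|\alpha|$ constant.

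Suppose $\zeta=-1$. Then $X$ is invertible on $U$. If $\mu\in\{0,\lambda\}$, then $X^2$ is scalar on $U$, so $Z=0$ and $|\alpha|=r$. Otherwise, as $e^{\pi x}$ is odd on the spectrum of $X|_U$,
$$e^{\pi X}=a_1X+a_3(X^3+r^2X)\quad\text{on }U.$$
Here $a_1\ne0$, because $e^{\pi X}$ is unitary while $X^3+r^2X$ has eigenvalues of different moduli $\lambda\mu^2$ and $\lambda^2\mu$. The upper left block of $e^{\pi X}$ is $a_1\alpha$, so again $|\alpha|$ is constant.

*Step 3: the claim.* By Step 2, orthogonal tangent vectors have orthogonal vertical parts at every point. Let $X=(\alpha,Z)$, $Y=(\beta,W)$ be an orthogonal basis of $\mathfrak s$. By (6), $\langle\alpha,e^{-tD_X}Y\rangle=0$ for all $t$, so $D_XY\perp\alpha$. By symmetry $D_XY\perp\beta$. Thus $D_XY$ is horizontal and equals $\frac12(Z\beta-W\alpha)$.

The same holds in each $\mathfrak s_t$, so $D_Xe^{-tD_X}Y$ is horizontal for all $t$. Differentiating gives
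$$0=-4\langle D_X^2Y,\beta\rangle=4\langle D_XY,D_X\beta\rangle=\langle Z\beta-W\alpha,Z\beta\rangle.$$
By symmetry $Z\beta-W\alpha$ is also orthogonal to $W\alpha$. So it vanishes, which proves the claim.

*Step 4: conclusion.* Choose a basis $X=(\varepsilon,Z)$, $Y=(k\varepsilon,W)$ of $\mathfrak s$. The claim gives $W=Zk$. By fullness and $n\ge2$, the matrix $Z$ is injective. By (3) and (5), the horizontal part of $R_XY\in\mathfrak s$ is $Z(3kS+Sk-2k)$. Hence
$$3kS+Sk=\begin{pmatrix}4iS_{11}&2iS_{12}\\-2iS_{21}&-4iS_{22}\end{pmatrix}\in\mathbb R+\mathbb Rk.$$
So $S$ is scalar, and all Gram matrices lie in $\mathbb R+\mathbb Rk\subset\mathbb H$. Since $\mathfrak z\subset\mathbb H$, Lemma 1 applies. ∎

## 6. A lemma on Gram matrices

**Lemma 4.** *Let $\mathfrak w\subset\mathfrak p$ be a subspace with $[[\mathfrak w,\mathfrak w],\mathfrak w]\subset\mathfrak w$ and with $\Omega(Z,W)$ diagonal for all $Z,W\in\mathfrak w$. Then one of the following holds.*

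- *(a) All Gram matrices $Z^*W$ are diagonal.*
- *(b) They all have the form $\left(\begin{smallmatrix}x&y\\ \bar y&\bar x\end{smallmatrix}\right)$.*
- *(c) They are all real, after multiplying $e_2$ by a unit scalar.*
- *(d) $\dim\mathfrak w=2$, $\operatorname{tr}\Omega\not\equiv0$, and the form $(Z^*W)_{12}$ is not a constant multiple of a real-valued form.*

*If $\mathfrak wk\subset\mathfrak w$, then (a) or (b) holds.*

*Proof.* With $G=Z^*W$, define real-bilinear forms on $\mathfrak w$ by
$$b(Z,W)=G_{12},\qquad \varphi(Z,W)=\operatorname{Re}(G_{11}-G_{22})+2i\operatorname{Im}\operatorname{tr}G.$$
Since $\Omega=G^*-G$ is diagonal, $b$ is symmetric and $G_{21}=\overline{G_{12}}$. By (2),
$$\Omega\big([[Z,W],Z],\,Z\big)=3GS+SG-3SG^*-G^*S.$$
The vanishing of its $(1,2)$ entry reads
$$b(Z,Z)\,\varphi(Z,W)=\varphi(Z,Z)\,b(Z,W).\tag{10}$$
For $T=\operatorname{ad}[Z,W]$ and $\Omega=\Omega(Z,W)$, formula (2) also gives $(TY)^*Y+Y^*(TY)=[\Omega,Y^*Y]$. Thus
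$$2b(TY,Y)=(\Omega_{11}-\Omega_{22})\,b(Y,Y)\qquad(Y\in\mathfrak w).\tag{11}$$

If $b=0$ we have (a), and if $\varphi=0$ we have (b). Assume neither vanishes. Then $b(Z,Z)$ is a nonzero polynomial on $\mathfrak w$. By (10), so is the real polynomial $\varphi(Z,Z)$.

If $\mathfrak wk\subset\mathfrak w$, put $W=Zk$ in (10). Since $b(Z,Zk)=-ib(Z,Z)$ and $\varphi(Z,Zk)=2i\varphi(Z,Z)$, the product of these two nonzero polynomials would vanish. This contradiction proves the last assertion.

Suppose $b$ is a multiple of a real form. Rescale $e_2$ to make $b$ real. By (10), $\varphi$ is real, so $\operatorname{tr}\Omega=0$. In (11) the left side is real and the right side is imaginary, so $\Omega_{11}=\Omega_{22}$. Hence $\Omega=0$, and (c) holds.

Otherwise $b(Z,Z)$ does not divide $\varphi(Z,Z)$ in the ring of complex-valued polynomials on $\mathfrak w$. By (10) and unique factorization, the linear forms $b(\cdot,W)$ have a common nonconstant factor. Since $b$ is symmetric, $b(Z,W)=\ell(Z)\ell(W)$ for a real-linear map $\ell:\mathfrak w\to\mathbb C$. This map is onto, as $b$ is not a multiple of a real form. Now (10) and (11) become
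$$\ell(Z)\varphi(Z,W)=\varphi(Z,Z)\ell(W),\qquad 2\,\ell\circ T=(\Omega_{11}-\Omega_{22})\,\ell.$$
The first identity shows that $\varphi$ is not real, so $\operatorname{tr}\Omega\not\equiv0$. The second shows that every $T$ preserves $\ker\ell$.

Let $W\in\ker\ell$, so that $b(\cdot,W)=\varphi(\cdot,W)=0$. Choose a nonzero $Z\in\mathfrak w$ orthogonal to $\ker\ell$. Then
$$|[Z,W]|^2=-\langle[[Z,W],W],Z\rangle=0.$$
By (1), $G=Z^*W$ is Hermitian and $ZW^*=WZ^*$. We also have $G_{12}=0$, $G_{11}=G_{22}$ and $\operatorname{tr}G=\langle Z,W\rangle=0$. So $G=0$, and $ZW^*W=WG=0$. But $W^*W$ is scalar, since $b(W,W)=\varphi(W,W)=0$. Hence $W=0$. Thus $\ell$ is an isomorphism and (d) holds. ∎

## 7. Proof of the theorem

Let $\Sigma$ be full and proper. By Lemma 3 and a translation, we may assume $\mathfrak s\cap\mathfrak p\ne0$. By Lemma 2, $\mathfrak s=\mathfrak v\oplus\mathfrak w$ with $\mathfrak v\subset\mathfrak z$ and $\mathfrak w\subset\mathfrak p$, and $[\mathfrak s,\mathfrak s]_{\mathfrak m}\subset\mathfrak s$. Formula (4) then gives $[[\mathfrak s,\mathfrak s]_{\mathfrak h},\mathfrak s]\subset\mathfrak s$. By (1), these inclusions imply:

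- $\mathfrak w\mathfrak v\subset\mathfrak w$ and $[[\mathfrak w,\mathfrak w],\mathfrak w]\subset\mathfrak w$;
- for $Z,W\in\mathfrak w$, the off-diagonal part of $\Omega(Z,W)$ lies in $\mathfrak v$, and its diagonal part normalizes $\mathfrak v$.

**Case $\dim\mathfrak v=2$.** Then $\mathfrak w$ is a right $\mathbb H$-module. Suppose $S=Z^*Z$ is not scalar for some $Z\in\mathfrak w$. Write $S=t+i\eta$ with $t\in\mathbb R$ and $0\ne\eta\in\operatorname{Im}\mathbb H$. By (3), $tZ\eta+iZ\eta^2\in\mathfrak w$. As $\eta^2$ is a negative scalar, $iZ\in\mathfrak w$. Such $Z$ are dense in $\mathfrak w$, so $\mathfrak w$ is a right module over $\mathbb H+i\mathbb H=M_2(\mathbb C)$. Fullness then gives $\mathfrak w=\mathfrak p$, contradicting properness.

So $Z^*Z$ is always scalar. Write $Z^*W=A+iB$ with $A,B\in\mathbb H$. By polarization its Hermitian part is scalar, so $B\in\mathbb R$. Replacing $W$ by $Wk$ gives $Bk\in\mathbb R$, so $B=0$. By Lemma 1, $\Sigma$ lies in type IV.

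**Case $\dim\mathfrak v=1$.** Conjugating by $H$, assume $\mathfrak v=\mathbb R\varepsilon$. A diagonal skew-Hermitian matrix normalizing $\mathbb R\varepsilon$ is scalar, so every $\Omega(Z,W)$ commutes with $\varepsilon$. The unitary matrix
$$u=\frac1{\sqrt2}\begin{pmatrix}1&1\\-i&i\end{pmatrix}\qquad\text{satisfies}\qquad u^{-1}\varepsilon u=k,\qquad u^{-1}cu=\begin{pmatrix}0&1\\1&0\end{pmatrix}c.$$
So Lemma 4 applies to $\mathfrak wu$, which is invariant under right multiplication by $k$ and has Gram matrices $u^{-1}Z^*Wu$. In alternative (a), all $Z^*W$ commute with $\varepsilon$. In alternative (b), they commute with $c$. By Lemma 1, $\Sigma$ lies in type VI or type II.

**Case $\mathfrak v=0$.** Lemma 4 applies to $\mathfrak w$. By Lemma 1, alternatives (a), (b) and (c) place $\Sigma$ in types III, V and II respectively.

In alternative (d), $\mathfrak w\oplus[\mathfrak w,\mathfrak w]$ is a nonabelian three-dimensional subalgebra of $\mathfrak u(n+2)$. It is therefore a copy of $\mathfrak{su}(2)$, with Cartan subalgebra $[\mathfrak w,\mathfrak w]\subset\mathfrak h$. So $e_1,e_2$ are weight vectors, and $\mathfrak w=\{zE-\bar zE^*:z\in\mathbb C\}$ for a raising operator $E$. Both $E$ and $E^*$ map $\mathbb C^2$ into $\mathbb C^n$ and $\mathbb C^n$ into $\mathbb C^2$.

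For $X=(0,Z)=zE-\bar zE^*$ we have $(Z^*Z)_{12}=-(X^2)_{12}$. By (d), this is not a constant multiple of $|z|^2$. So $(E^2)_{12}$ or $(E^{*2})_{12}$ is nonzero. Hence the weights of $e_1,e_2$ differ by $4$, and $e_2$ is a multiple of $E^2e_1$ or $E^{*2}e_1$.

The vector $E^*Ee_1$ lies in $\mathbb C^2$ and has the weight of $e_1$, so it is a multiple of $e_1$. Thus the weight vector $e_1$ is an eigenvector of the Casimir operator, and it generates an irreducible submodule. This submodule contains $e_2$, so by fullness it is $\mathbb C^{n+2}$.

Its weight lines lie alternately in $\mathbb C^2$ and $\mathbb C^n$, so $n+2\le5$. If $n+2=5$, the weights of $e_1,e_2$ are $\pm2$. Then $\operatorname{tr}\Omega\equiv0$, contrary to (d). So $n=2$, and the weights are $3$ and $-1$ after interchanging $E$ and $E^*$ if necessary. Thus $\Sigma$ is of type VII.

Every proper totally geodesic submanifold therefore lies in one of types I–VII. Together with §3, this proves the theorem. ∎

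**Remark (geodesics).** For $n\ge3$, every geodesic lies in type I, because $\operatorname{rank}Z\le2$. So the convention $\dim\Sigma\ge2$, also used in [F, §3.2], matters only for $n=2$. There it is needed. By (7) and (8), a vector $(\alpha,Z)$ with $Z$ invertible, $\operatorname{tr}(\alpha S)\ne0$ and $\alpha S\ne S\alpha$ is tangent to none of types I–VII.
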